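\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newcommand{\myStep}[2]{\medskip\noindent{\bf Step #1} --- #2\\}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ee}{\varepsilon}
\newcommand{\rD}{{\rm D}}
\newcommand{\re}{{\rm e}}
\newcommand{\sect}{section~}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Stability of the border-collision normal form under higher-order terms: orbits, attractors and time averages.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The border-collision normal form is a piecewise-linear map that is routinely studied in place of the piecewise-smooth map from which it was obtained. We justify this substitution for invertible planar maps in any region where the normal form is uniformly hyperbolic, at all parameter values outside a set of Hausdorff codimension at least one. Near the bifurcation, and for arbitrary piecewise-$C^1$ higher-order terms, every orbit of either map is close as a set to an orbit of the other. The two maps have the same finite number of chain recurrence classes, connected in the same way, and their attractors correspond one-to-one. These attractors are chaotic, vary continuously in the Hausdorff metric, and have nearly the same time averages. The results apply to the classical robust chaos region, to Lozi maps, and to a power converter model.
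\end{abstract}

\section{Introduction}
\label{sec:intro}

Power converters and other devices that switch between modes of operation can pass directly from periodic to chaotic motion. A common mechanism is the border-collision bifurcation, in which a fixed point of a piecewise-smooth map reaches a switching manifold \cite{DiBu08,Si16}. To predict the outcome one discards the nonlinear terms and studies the border-collision normal form (BCNF) \cite{NuYo92}. The predictions that matter in practice go beyond the presence of chaos. They include the number of attractors, their size and shape, and the long-term averages of the variables.

Simpson and Glendinning \cite{SiGl21} showed that a trapping region and an invariant expanding cone for the two-dimensional BCNF survive the restoration of the nonlinear terms. This gives the full map an attracting set with a positive Lyapunov exponent, but it allows the attractors inside to split, merge or jump in size. They closed with two questions. Under what general conditions does the attractor vary continuously? And is there an equivalence for which the BCNF really is a normal form, preferably on a neighbourhood that does not shrink at the bifurcation?

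Detailed descriptions of attractors are known for particular configurations of the invariant manifolds of a fixed point. They begin with the work of Misiurewicz on the Lozi map \cite{Mi80}, and have been extended to parts of the BCNF family \cite{GlSi21,GhSi22} and to nonlinear Lozi-like maps \cite{MiSt18,Ku23}. Continuity was proved in Misiurewicz's parameter region in \cite{GlSi20}, where an argument of \cite{HoOl15} also gives continuity on a residual set when a suitable family of attractors is assumed to exist. Kucharski \cite{Ku22,Ku26} obtained continuity on certain open sets of nearly one-dimensional maps. Continuity cannot hold everywhere, because attractors undergo crises \cite{GrOt83,GlSi20}. The ergodic theory of piecewise-hyperbolic maps \cite{Yo85,Pe92,DeLi08} provides SRB measures and their stability under stronger smoothness and transversality assumptions, but it does not prevent the support of a measure from exploding.

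In this paper we answer both questions wherever the two-dimensional BCNF is invertible and uniformly hyperbolic, apart from a parameter set of codimension at least one. Nothing is assumed about the shape of the attractors, the strength of the expansion, or the size of the determinants. The equivalence is the one that Zeeman and Takens used to define tolerance stability \cite{Ta71}. We also obtain a spectral decomposition, show that it persists, and compare the time averages of the two maps.

The main step is to convert pseudo-orbits into orbits. For $C^1$-generic diffeomorphisms this is achieved by local perturbations \cite{BoCr04,Cr06}, which are unavailable in a four-parameter family. The shadowing lemma is unavailable too, since the shadowing orbit may lie on the wrong side of the switching manifold. Instead we divide the dynamics according to entropy. Typical orbits of positive entropy enter small quadrilaterals bounded by stable and unstable manifolds, where they can be redirected. Orbits of zero entropy are so few that, for most parameter values, none of them meets the switching manifold.

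We recall the BCNF in \sect\ref{sec:bcnf} and state the results in \sect\ref{sec:main}. The exceptional parameter set is estimated in \sect\ref{sec:param}. The quadrilaterals are constructed in \sect\ref{sec:geom} and used to connect orbits in \sect\ref{sec:connect}. The main theorem is proved in \sect\ref{sec:proof}, with two ergodic lemmas deferred to Appendix \ref{app:erg}. Applications follow in \sect\ref{sec:app} and open problems in \sect\ref{sec:conc}.

\section{The normal form and its higher-order terms}
\label{sec:bcnf}

Let $\Pi_L$ and $\Pi_R$ be the closed half-planes $x_1 \le 0$ and $x_1 \ge 0$, let $\Sigma = \Pi_L \cap \Pi_R$, and let $e_1 = (1,0)^{\sf T}$. The BCNF is the continuous map $g$ that on $\Pi_J$, for $J \in \{L,R\}$, equals
\begin{equation}
g_J(x) = A_J x + e_1, \qquad A_J = \begin{bmatrix} \tau_J & 1 \\ -\delta_J & 0 \end{bmatrix}.
\label{eq:bcnf}
\end{equation}
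We take $\xi = (\tau_L,\delta_L,\tau_R,\delta_R)$ in the set $\cP = \{ \delta_L \delta_R > 0 \}$, where $g$ is a bi-Lipschitz homeomorphism. The Lozi family is the slice $\tau_R = -\tau_L$, $\delta_R = \delta_L$.

A {\em perturbation} of $g$ is a continuous map $f$ that agrees on each $\Pi_J$ with a $C^1$ map $f_J : \mathbb{R}^2 \to \mathbb{R}^2$. We write $\| f - g \|$ for the larger of the two $C^1$ norms of $f_J - g_J$. When this is small, $f$ is also a bi-Lipschitz homeomorphism. We will only be concerned with a compact part of phase space, so by using a cut-off function it is enough for $f_J - g_J$ to be small near that part. In particular, small changes to $\xi$ count as small perturbations.

Perturbations arise from bifurcations as follows. Let $F(y;\mu)$ be continuous, with $C^1$ components $F_J$ on $\Pi_J$, and let $F(0;0) = 0$. Write $(a_{12},a_{22})$ and $(b_1,b_2)$ for the derivatives of $F$ with respect to $y_2$ and $\mu$ at $(0;0)$. If $a_{12} \ne 0$ and $(1-a_{22}) b_1 + a_{12} b_2 > 0$, a linear change of variables \cite[\S 2]{SiGl21} gives
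\begin{equation}
F_J(y;\mu) = A_J y + \mu e_1 + o( \|y\| + |\mu| ).
\label{eq:F}
\end{equation}
As $\mu \to 0^+$ the components of the rescaled map
\begin{equation}
f_\mu(x) = \mu^{-1} F(\mu x;\mu)
\label{eq:fmu}
\end{equation}
converge to $g_L$ and $g_R$ in the $C^1$ norm on bounded sets. Thus a statement about all small perturbations of $g$ applies to $F$ for all small $\mu > 0$, whatever its higher-order terms.

\section{Stability of the normal form}
\label{sec:main}

A sequence $\cS \in \{L,R\}^{\mathbb{Z}}$ is an {\em itinerary} of $x$ under $f$ if $f^n(x) \in \Pi_{\cS_n}$ for all $n$. Both symbols are allowed on $\Sigma$. Let $\sigma$ be the shift, and for $n \ge 0$ put $A^n_{\cS} = A_{\cS_{n-1}} \cdots A_{\cS_0}$ and $A^{-n}_{\cS} = (A^n_{\sigma^{-n} \cS})^{-1}$. If $K$ is compact and $g(K) = K$, the itineraries under $g$ of its points form a subshift $X_K$.

\begin{definition}
A subshift $X$ is {\em hyperbolic} if there exist $c > 0$ and $\lambda > 1$ such that
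\begin{equation}
\| A^n_{\cS} \| \ge c \lambda^n \quad \text{and} \quad \| (A^n_{\cS})^{-1} \| \ge c \lambda^n, \qquad \text{for all $\cS \in X$ and $n \ge 0$}.
\label{eq:hyp}
\end{equation}
Given a compact set $N \subset \mathbb{R}^2$, let $I_f = \bigcap_{n \in \mathbb{Z}} f^n(N)$ and $I = I_g$. We call $N$ a {\em hyperbolic isolating neighbourhood} if $I \subset {\rm int}(N)$ and $X_I$ is hyperbolic.
\end{definition}

The condition $I \subset {\rm int}(N)$ holds if $N$ is a {\em trapping region}, meaning a compact set mapped into its own interior. Condition \eqref{eq:hyp} is usually checked with cones, see \sect\ref{sec:app}.

For any $\cS$ in a hyperbolic subshift, the recurrence $x_{n+1} = g_{\cS_n}(x_n)$ has a unique bounded solution (Lemma \ref{le:dich}), and we write $\pi(\cS) = x_0$. The sequence $\cS$ is {\em admissible} if $x_n \in \Pi_{\cS_n}$ for all $n$, so that the solution is an orbit of $g$.

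\begin{definition}
The {\em exceptional set} $\cE$ consists of those $\xi \in \cP$ for which at least one of the following fails.
\begin{itemize}
\item[(G1)] If $x_{n+1} = g_{\cS_n}(x_n)$ for $0 \le n < k$, then the row vectors $e_1^{\sf T} A^n_{\cS}$, taken over those $0 \le n \le k$ with $x_n \in \Sigma$, are linearly independent.
\item[(G2)] If $X$ is a hyperbolic subshift with zero topological entropy, then $\pi(X) \cap \Sigma = \varnothing$.
\end{itemize}
\end{definition}

By (G1) an orbit meets $\Sigma$ at most twice, and so has at most four itineraries.

\begin{theorem}
The set $\cE$ has Hausdorff dimension at most three. Its intersection with the Lozi family has Hausdorff dimension at most one.
\label{th:param}
\end{theorem}

An {\em $\eta$-pseudo-orbit} of $f$ is a sequence with $\| x_{n+1} - f(x_n) \| \le \eta$. For $x,y \in I_f$ write $x \leadsto y$ if for every $\eta > 0$ some $\eta$-pseudo-orbit in $I_f$ leads from $x$ to $y$ in one or more steps. The points with $x \leadsto x$ are {\em chain recurrent}, and the relation $x \leadsto y \leadsto x$ divides them into {\em chain classes}. An {\em attractor} is a topologically transitive set of the form $\bigcap_{n \ge 0} f^n(\Omega)$, where $\Omega$ is a trapping region. Every attractor in $N$ is a chain class. Convergence of sets always refers to the Hausdorff metric.

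\begin{definition}
The maps $f$ and $g$ are {\em $\ee$-equivalent} in $N$ if each orbit of either map that is contained in $N$ lies within Hausdorff distance $\ee$ of an orbit of the other map that is contained in $N$.
\end{definition}

We can now state the main result.

\begin{theorem}
Let $\xi \in \cP \setminus \cE$ and let $N$ be a hyperbolic isolating neighbourhood for $g$. Then $g$ has finitely many chain classes $C_1,\ldots,C_k$ in $N$, and each is transitive and has dense periodic points. Moreover, $g$ has a neighbourhood $\mathcal{N}$ in the space of perturbations on which the following hold.
\begin{enumerate}
\item[(i)] For any $\ee > 0$, every $f$ sufficiently close to $g$ is $\ee$-equivalent to $g$ in $N$.
\item[(ii)] Every $f \in \mathcal{N}$ has exactly $k$ chain classes $C_i(f)$ in $N$, and $C_i(f) \to C_i$ as $f \to g$. The map $f$ has an orbit in $N$ from $C_i(f)$ to $C_j(f)$ if and only if $g$ has one from $C_i$ to $C_j$.
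\item[(iii)] The set $C_i(f)$ is an attractor if and only if $C_i$ is. In this case it is the closure of the unstable manifold of a periodic saddle, has dense periodic points, has the same finite number of connected components as $C_i$, and varies continuously with $f$ throughout $\mathcal{N}$.
\item[(iv)] Lebesgue almost every point whose forward orbit under $f$ stays in $N$ converges to one of these attractors. Each attractor $C_i$ carries an ergodic SRB measure $\nu_i$ of $g$, with Lyapunov exponent $\chi_i > 0$. Given $\ee > 0$ and a continuous function $\varphi$, if $f$ is sufficiently close to $g$ then almost every $x$ attracted to $C_i(f)$ satisfies
\[
\limsup_{n \to \infty} \bigg| \frac{1}{n} \sum_{j=0}^{n-1} \varphi(f^j(x)) - \int \varphi \, d\nu_i \bigg| \le \ee, \qquad
\limsup_{n \to \infty} \bigg| \frac{1}{n} \ln \| \rD f^n(x) \| - \chi_i \bigg| \le \ee.
\]
\end{enumerate}
\label{th:main}
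\end{theorem}

Part (iii) holds on a whole neighbourhood of $g$. Hence, among the values of $\xi$ for which $N$ is a hyperbolic isolating neighbourhood, those at which an attractor appears, disappears, jumps or changes its number of components lie in a relatively closed set of dimension at most three. Corollary \ref{co:fixed} gives a version of the theorem on a neighbourhood that is independent of $\mu$.

\section{Itineraries and exceptional parameter values}
\label{sec:param}

By \eqref{eq:hyp} the ratio of the singular values of $A^n_{\cS}$ grows at a uniform exponential rate. By \cite{BoGo09} this implies a continuous invariant dominated splitting $E^s(\cS) \oplus E^u(\cS)$, and by \eqref{eq:hyp} the two lines are uniformly contracted and expanded respectively.

Let $X^{(m)}$ be the subshift of finite type consisting of the sequences whose words of length $m$ all occur in $X$. As $m \to \infty$ its entropy decreases to that of $X$, as does the pressure of any continuous function \cite{Wa82}. The next lemma is the standard robustness of exponential dichotomies \cite{Co78,KaHa95}.

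\begin{lemma}
Let $X$ be hyperbolic. There exist $m_0$, $\eta_0 > 0$, $c_0 > 0$ and $\kappa \in (0,1)$ such that $X^{(m_0)}$ is hyperbolic and the following holds whenever $\cS \in X^{(m_0)}$ and $M_n$ are real or complex matrices with $\| M_n - A_{\cS_n} \| \le \eta_0$. For each bounded sequence $h_n$, the recurrence $v_{n+1} = M_n v_n + h_n$ has exactly one bounded solution. Any solution on $j \le n \le k$ satisfies
\begin{equation}
\| v_n \| \le c_0 \Big( \kappa^{n-j} \| v_j \| + \kappa^{k-n} \| v_k \| + \max_{j \le i < k} \| h_i \| \Big).
\label{eq:dich}
\end{equation}
\label{le:dich}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:param}]
We use the scaling
\begin{equation}
\xi \mapsto (s \tau_L, s^2 \delta_L, s \tau_R, s^2 \delta_R), \qquad s > 0.
\label{eq:scale}
\end{equation}
The scaled BCNF is conjugate to $x \mapsto s A_J x + e_1$ by ${\rm diag}(1,s)$, which does not alter $x_1$. Write $\xi = (s u_1, s^2 u_2, s u_3, \pm s^2)$, so that $u \in \mathbb{R}^3$ labels the curves \eqref{eq:scale}. The Lozi family corresponds to a line of values of $u$ for each sign.

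First consider (G1). For a given word and set of times, the parameter set where (G1) fails is semialgebraic. On a curve \eqref{eq:scale} we have
\[
s^{-n} x_n = A^n_{\cS} x_0 + \sum_{j=1}^n s^{-j} A^{n-j}_{\sigma^j \cS} e_1 .
\]
Suppose $\sum_n \gamma_n e_1^{\sf T} A^n_{\cS} = 0$ is a non-trivial relation over the given times. If $x_n \in \Sigma$ at these times, then $0 = \sum_n \gamma_n s^{-n} e_1^{\sf T} x_n$ is a polynomial equation in $1/s$ that does not involve $x_0$. Its leading coefficient is the last non-zero $\gamma_n$. So the semialgebraic set meets each curve in finitely many points. There are countably many such sets, which gives both bounds for (G1).

For (G2), fix a subshift of finite type $Y$ and consider the open set of $\xi$ where it is hyperbolic. There are countably many $Y$, and by Lemma \ref{le:dich} every hyperbolic subshift lies in a hyperbolic $Y$. Let $\phi(\cS,\xi)$ be the first component of $\pi(\cS)$. By Lemma \ref{le:dich}, $\phi$ is locally bounded and holomorphic in $\xi$, and it changes by $O(\kappa^n)$ when $\cS$ is altered outside $[-n,n]$. By Cauchy's estimates the same is true of each of its derivatives.

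We claim that $\phi(\cS,\cdot)$ does not vanish identically on any piece of a curve \eqref{eq:scale}. Let $\beta_j$ be the first component of $v_0$ for the bounded solution of $v_{n+1} = A_{\cS_n} v_n + h_n$ with $h_{-j-1} = e_1$ and all other $h_n$ zero. Then $\beta_j = O(\kappa^{|j|})$, and scaling by $s$ near $1$ gives
\[
\phi = \sum_{j \in \mathbb{Z}} \beta_j s^j .
\]
Put $\tau = \tau_{\cS_0}$ and $\delta = \delta_{\cS_0}$. The sequence with $v_0 = e_1$, $v_1 = (0,-\delta)$ and all other $v_n$ zero is the solution for $h_{-1} = e_1$, $h_0 = -\tau e_1$, $h_1 = \delta e_1$. Hence $\beta_0 - \tau \beta_{-1} + \delta \beta_{-2} = 1$, so the Laurent series is not zero. This proves the claim.

Each zero of $\phi$ therefore lies in one of the sets $V_j = \{ (\cS,\xi) \mid \partial_s^j \phi = 0,\ \partial_s^{j+1} \phi \ne 0 \}$. Cover $V_j$ by countably many small product neighbourhoods on which $\partial_s^{j+1} \phi$ is bounded away from zero. Two points of $V_j$ in one such neighbourhood, with sequences that agree on $[-n,n]$, satisfy
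\begin{equation}
|s - s'| = O( \kappa^n + \| u - u' \| ).
\label{eq:graph}
\end{equation}
Given $\ee > 0$, each zero-entropy subshift lies in one of the countably many subshifts of finite type with entropy less than $\ee$. Such a subshift has $O(\re^{2 \ee n})$ words of length $2n+1$. By \eqref{eq:graph}, the parameter values it contributes from our neighbourhood are covered by $O(\re^{2 \ee n} \kappa^{-3n})$ balls of radius $O(\kappa^n)$. They have dimension at most $3 + 2\ee/|\ln \kappa|$, and we let $\ee \to 0$. If $u$ is confined to a line, the same count applies with $1$ in place of $3$.
\end{proof}

From now until the end of \sect\ref{sec:proof}, and in the appendix, we assume the hypotheses of Theorem \ref{th:main}. We apply Lemma \ref{le:dich} to $X_I$. If $f$ is close to $g$ then $I_f$ lies close to $I$, so its itineraries belong to $X_I^{(m_0)}$. For $\cS \in X_I^{(m_0)}$, the contraction mapping theorem gives a unique bounded solution of $x_{n+1} = f_{\cS_n}(x_n)$, and we write $\pi_f(\cS) = x_0$. By the mean value theorem, the difference of two solutions satisfies \eqref{eq:dich} with $h = 0$.

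Call a compact invariant set $K \subset I$ {\em regular} if it is disjoint from $\Sigma$. For $\cS \in X_K^{(m)}$, the point $\pi_f(\cS)$ is within $O(\kappa^{m/2} + \|f-g\|)$ of a point of $K$ with the same zeroth symbol. This proves the following.

\begin{lemma}
Let $K$ be regular. If $m$ is large and $f$ is close to $g$, then every sequence in $X_K^{(m)}$ is admissible for $f$, and $\pi_f(X_K^{(m)})$ is close to $K$ and disjoint from $\Sigma$.
\label{le:splice}
\end{lemma}

Near $\pi_f(X_K^{(m)})$ the map $f$ is a $C^1$ diffeomorphism, and this set is an ordinary locally maximal hyperbolic set. So the stable manifold theorem, the inclination lemma and hyperbolic continuation \cite{KaHa95} apply there. We denote continuations by a subscript $f$.

\begin{lemma}
Let $x \in I$. If $X_{\alpha(x)}$ and $X_{\omega(x)}$ have zero entropy, then the closure of the orbit of $x$ is regular.
\label{le:regular}
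\end{lemma}

\begin{proof}
Let $K$ be this closure. Its invariant measures are carried by $\alpha(x) \cup \omega(x)$, so $X_K$ has zero entropy by the variational principle. Now apply (G2) to $K = \pi(X_K)$.
\end{proof}

Periodic orbits in $I$ avoid $\Sigma$ by (G1). By Lemma \ref{le:regular} so do all orbits in $I$ connecting them. These connections are therefore transverse, and they persist.

Given an open set $U \subset N$ and periodic orbits $p$ and $q$, write $p \to q$ if some orbit with closure in $U$ has $\alpha$-limit set $p$ and $\omega$-limit set $q$. Write $p \sim q$ if $p \to q \to p$. Suppose $p_0 \to p_1 \to \cdots \to p_j$, and mark a point on each connecting orbit. We may concatenate their itineraries, with many repetitions of each periodic word, and apply Lemma \ref{le:splice}. This yields a single orbit that realises $p_0 \to p_j$ and passes as close as we wish to the marked points. If $p_j = p_0$ it also yields a periodic orbit in $U$ passing close to them. We refer to this as {\em splicing}.

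\section{The geometry of phase space}
\label{sec:geom}

Stable and unstable curves may be folded on arbitrarily small scales, so we measure them by diameter rather than length. The first two lemmas follow ideas from the theory of continuum-wise expansive maps \cite{Ka93}. A {\em continuum} is a compact connected set.

\begin{lemma}
There exist $T \ge 1$ and $\rho > 0$ such that the closed $\rho$-neighbourhood $W$ of $I$ lies in $N$ and the following holds for $\|f-g\| \le \rho$. If a continuum $\Gamma$ meets $W$ and $\diam \Gamma \le \rho$, then
\begin{equation}
\max \big( \diam f^T(\Gamma), \diam f^{-T}(\Gamma) \big) \ge 2 \diam \Gamma .
\label{eq:double}
\end{equation}
If moreover $\Gamma$ is a round disc, then both diameters on the left exceed $\diam \Gamma$.
\label{le:double}
\end{lemma}

\begin{proof}
Choose $T$ so that, for all $\cS \in X_I$, both $A^{\pm T}_{\cS}$ have a singular value below $\frac{1}{20}$, and $\max_\pm \| A^{\pm T}_{\cS} v \| \ge 9 \|v\|$ for all $v$. By compactness, if $\rho$ is small there is a point $z \in I$ such that each point of $\Gamma$ follows an itinerary of $z$ for $-T \le n < T$. So $\Gamma$ is a union of at most four closed sets, on each of which $f^{\pm T}$ agrees with a $C^1$ map of the plane whose derivative is within $\frac{1}{20}$ of some $A^{\pm T}_{\cS}$. Each of these sets has diameter at most one eighth of the left side of \eqref{eq:double}. Since $\Gamma$ is connected, its diameter is at most the sum of theirs, which gives \eqref{eq:double}.

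Suppose $\Gamma$ is a disc of diameter $d$ and one of the sets $f^{\pm T}(\Gamma)$ has diameter at most $d$. Then each of the four sets lies in a strip of width $d/10$. Their total area is at most $0.4 d^2$, which is less than the area of $\Gamma$.
\end{proof}

\begin{lemma}
There exists $c_1 \ge 1$ such that the following hold for $\|f-g\| \le \rho$ and $0 < r \le \rho$, and also with time reversed.
\begin{enumerate}
\item[(a)] If the backward orbit of $x$ stays in $W$ and $D$ is a disc centred at $x$, then $\diam f^{-n}(D) \ge r$ for all large $n$.
\item[(b)] If the forward orbit of $x$ stays in $W$, then $x$ lies in a continuum $S_r(x)$ of diameter $r$ with $\diam f^n(S_r(x)) \le c_1 2^{-n/T} r$ for all $n \ge 0$.
\item[(c)] Let $\Gamma$ be an arc whose iterates lie in $W$ and satisfy $\diam f^{-n}(\Gamma) \to 0$, and let $x \in \Gamma$. For all large $n$, $f^n(\Gamma)$ contains an arc $\Gamma_n$ through $f^n(x)$ of diameter $r$ with $\diam f^{-j}(\Gamma_n) \le c_1 2^{-j/T} r$ for all $j \ge 0$.
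\end{enumerate}
\label{le:grow}
\end{lemma}

\begin{proof}
Iterate a continuum by $f^T$ or by $f^{-T}$. By \eqref{eq:double}, once its diameter fails to decrease it at least doubles at every later step, for as long as the continuum meets $W$ and has diameter at most $\rho$.

Let $f^{-jT}(y) \in W$ for $0 \le j \le k$, where $k \ge 1$. Enlarge a round disc $D'$ centred at $y$ until $\max_{0 \le j \le k} \diam f^{-jT}(D')$ first equals $r$. By Lemma \ref{le:double} the diameter increases at the first step. Hence
\[
\diam f^{-kT}(D') = r, \qquad \diam f^{-jT}(D') \le 2^{j-k+1} r \quad \text{for $0 \le j \le k$}.
\]
For (a), take $y = f^{-i}(x)$ with $0 \le i < T$, and note that $D' \subset f^{-i}(D)$ for large $k$. For (b), take $y = f^{kT}(x)$ and let $S_r(x)$ be a limit of the continua $f^{-kT}(D')$. Intermediate iterates are controlled by the Lipschitz constants of $f^{\pm 1}$.

For (c), enlarge a subarc $\Gamma' \ni x$ until $\sup_{j \le k} \diam f^{jT}(\Gamma')$, which varies continuously, first equals $r$. While this supremum is at most $r$, the diameters must decrease strictly in backward time, as otherwise they would double forever. They therefore double at each forward step. So the value $r$ is reached if $k$ is large, and it is reached at $j = k$. This proves (c) for $n = kT$. For other $n$, start from $f^i(\Gamma)$ with $0 < i < T$.
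\end{proof}

Now let $K \subset I$ be compact and invariant, and let $U$ be open with $K \subset U \subset W$. Fix $r \le \rho$ so that the closed $2 c_1 r$-neighbourhood of $K$ lies in $U$.

\begin{definition}
A {\em cell} is an open quadrilateral $Q$ of diameter less than $r$ whose sides are alternately stable and unstable. A {\em stable side} is a segment in the stable manifold of a periodic orbit, with all forward images in $U \setminus \Sigma$. An {\em unstable side} is defined in the same way with time reversed. The four periodic orbits are required to be equivalent under $\sim$, and $q(Q)$ denotes any one of them.
\end{definition}

For $\cS \in X_K$, let $u(\cS)$ be the convex hull of the points $\pi(\cS')$ for which $\cS' \in X_K$ agrees with $\cS$ at all $n < 0$. Define $s(\cS)$ in the same way using all $n \ge 0$. These are segments, possibly degenerate, parallel to $E^u(\cS)$ and $E^s(\cS)$. Since half-planes are convex, all points of $u(\cS)$ follow the past of $\cS$, and all points of $s(\cS)$ follow its future.

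The next lemma adapts the closing argument of Katok \cite{Ka80}. The use of entropy to obtain non-degenerate segments is taken from Buzzi \cite{Bu09}, and similar quadrilaterals appear in \cite{Bu09,BuCr22}.

\begin{lemma}
Let $\nu$ be an ergodic measure on $X_K$ with positive entropy. For $\nu$-almost every $\cS$ the point $x = \pi(\cS)$ has the following properties.
\begin{enumerate}
\item[(a)] Its orbit avoids $\Sigma$, and it is an interior point of the non-degenerate segments $u(\cS)$ and $s(\cS)$.
\item[(b)] It is a limit of periodic points whose local stable and unstable manifolds contain centred segments of a fixed length, with directions tending to $E^s(\cS)$ and $E^u(\cS)$.
\item[(c)] It lies in a cell.
\end{enumerate}
\label{le:cell}
\end{lemma}

\begin{proof}
Almost every orbit avoids $\Sigma$, by (G1) and Poincar\'e recurrence. Because the entropy is positive, the conditional measures of $\nu$ given the past are almost surely non-atomic. As $\pi$ is finite-to-one on $X_K$, their images are non-atomic measures on the segments $u(\cS)$. The same holds for $s(\cS)$, and (a) follows.

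Let $G_\ell$ be the set of $\cS$ satisfying (a) for which both segments extend at least $\ell$ on each side of $\pi(\cS)$. These sets increase to full measure as $\ell \to 0$, so we may fix a small $\ell$. For almost every $\cS \in G_\ell$ there are times $n \to \infty$ with $\sigma^n \cS \in G_\ell$ and $\sigma^n \cS \to \cS$. Let $e^s, e^u$ be unit vectors spanning the splitting at $\cS$, and $\hat e^s, \hat e^u$ nearby unit vectors spanning it at $\sigma^n \cS$. Then $A^n_{\cS} e^s = \alpha \hat e^s$ and $A^n_{\cS} e^u = \beta \hat e^u$, where $\alpha \to 0$ and $|\beta| \to \infty$.

The set of points that follow $\cS_0 \cdots \cS_{n-1}$ is convex and contains $s(\cS)$ and $g^{-n}(u(\sigma^n \cS))$. So it contains the open rhombus
\[
D = \big\{ x + a e^s + b \beta^{-1} e^u \,\big|\, |a| + |b| < \ell \big\}.
\]
The sets $g^j(D)$, for $0 \le j < n$, are open subsets of half-planes and lie within $O(\ell)$ of $K$, so they lie in $U \setminus \Sigma$. On $D$,
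\[
g^n \big( x + a e^s + b \beta^{-1} e^u \big) = g^n(x) + a \alpha \hat e^s + b \hat e^u .
\]
Since $g^n(x) \to x$, this affine map has a fixed point with $a, b \to 0$. The trace and determinant of $A^n_{\cS}$ are asymptotic to $\beta$ and $\alpha\beta$, so its eigenvalues are asymptotic to $\alpha$ and $\beta$. Solving for the eigenvectors gives $e^s + o(1) \beta^{-1} e^u$ and $o(1) e^s + \beta^{-1} e^u$. Hence the stable segment of half-length $\ell/2$ through the fixed point lies in $D$, and the unstable segment of half-length $\ell/2$ lies in $g^n(D)$. This proves (b), and shows that the forward and backward images, respectively, of these segments stay in $U \setminus \Sigma$.

Let $G'$ be the full-measure subset of $G_\ell$ just treated. A subset of a line has only countably many points that are isolated from one side. So, by non-atomicity, for almost every $\cS \in G'$ the point $x$ is a limit of points of $\pi(G')$ from both sides along $u(\cS)$, and from both sides along $s(\cS)$. Their itineraries tend to $\cS$, because $x$ has only one itinerary.

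Choose one such point very near $x$ in each of the four directions, and approximate these by distinct periodic points as above. The stable segments of the first pair are disjoint and pass on opposite sides of $x$, as do the unstable segments of the second pair. Each stable segment of the four periodic points crosses each unstable segment, so the four orbits are equivalent. The selected segments bound a cell containing $x$.
\end{proof}

For $f$ close to $g$, the sides of a cell $Q$ continue to $C^1$ arcs bounding a domain $Q_f$. The following is the planar property on which the proof rests.

\begin{lemma}
Let $\Gamma$ be a continuum that meets both $Q_f$ and its complement. If $\diam f^n(\Gamma) \to 0$ as $n \to \infty$, then $\Gamma$ meets an unstable side. If $\diam f^{-n}(\Gamma) \to 0$, then $\Gamma$ meets a stable side.
\label{le:cross}
\end{lemma}

\begin{proof}
We prove the first statement. Some subcontinuum $\Gamma' \subset {\rm cl}(Q_f)$ joins a point of $Q_f$ to $\partial Q_f$. Suppose it meets a stable side $S$. The images of $\Gamma' \cup S$ shrink to a periodic orbit, so they eventually lie in a local stable manifold. Thus $\Gamma'$ and $S$ are intersecting subarcs of a single arc. Since $\Gamma' \not\subset S$, it contains an endpoint of $S$, and this point belongs to an unstable side.
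\end{proof}

Suppose $x \in Q_f$ and the forward orbit of $x$ stays in $W$. Then $S_r(x)$ contains a point $x'$ of an unstable side. The orbit of $x'$ emanates from $q(Q)_f$, and $\| f^n(x') - f^n(x) \| \le c_1 2^{-n/T} r$ for $n \ge 0$. We call the replacement of $x$ by $x'$ {\em cutting the past} at $Q$. {\em Cutting the future} is defined symmetrically.

\section{From pseudo-orbits to orbits}
\label{sec:connect}

We keep $K$, $U$ and $r$ as above. Let $Z$ be the set of points of $K$ whose orbits meet no cell. It is compact and invariant, and $X_Z$ has zero entropy by Lemma \ref{le:cell} and the variational principle. By (G2), $Z$ is regular.

Fix $m$ so large that $Y = X_Z^{(m)}$ is admissible and $\pi(Y)$ is a regular subset of $U$. Regard $Y$ as the set of paths in a finite directed graph, and let $Y_j$ denote its irreducible components. Every infinite path ends in one of them. Choose a periodic orbit $q(Y_j)$ in each $\pi(Y_j)$. If $Z$ is empty then so is $Y$.

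\begin{lemma}
There exist finitely many closed discs $B_i$, each contained in a cell $Q_i$, together with $n_1 \ge m$ and $\eta_1 > 0$, with the following property. If an $\eta_1$-pseudo-orbit $x_{-n_1},\ldots,x_{n_1}$ of $g$ lies within $\eta_1$ of $K$ and avoids the interiors of the $B_i$, then $x_0,\ldots,x_{m-1}$ lie off $\Sigma$ and their symbols form a word of $X_Z$.
\label{le:cores}
\end{lemma}

\begin{proof}
Cover the union of all cells by the interiors of countably many such discs. If the lemma is false, there is a counterexample for the first $k$ discs with $n_1 = k$ and $\eta_1 = 1/k$. A subsequence of these converges to an orbit in $K$ that meets no cell. This orbit lies in $Z$, hence off $\Sigma$, which is a contradiction.
\end{proof}

We call the discs $B_i$ {\em cores}. The periodic orbits attached to the sides of the $Q_i$, together with the orbits $q(Y_j)$, are {\em hubs}. There are finitely many.

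The hub $q(Q_i)$ is a {\em target} of $x \in K$ if the forward orbit of $x$ visits $B_i$ infinitely often. The hub $q(Y_j)$ is a target of $x$ if the itinerary of $x$ is eventually a path in $Y_j$. By Lemma \ref{le:cores} every $x \in K$ has a target. Let $q^+(x)$ be one, chosen to be of the first kind if possible. {\em Sources} and $q^-(x)$ are defined with time reversed.

\begin{lemma}
Let $x \in K$ have source $p$ and target $q$.
\begin{enumerate}
\item[(a)] There are points arbitrarily close to $x$ whose orbits realise $p \to q$.
\item[(b)] If $x \in Q_i$, then $p \to q(Q_i) \to q$.
\item[(c)] There is $n_0 \ge 1$, independent of $x$, such that if $x \in B_i$ and $g^n(x) \in B_j$ with $n \ge n_0$, then $q(Q_i) \to q(Q_j)$.
\end{enumerate}
\label{le:reroute}
\end{lemma}

\begin{proof}
The forward end of the orbit is of one of two types:
\begin{itemize}
\item[(A)] it returns infinitely often to a compact subset of a cell $Q$ with $q(Q) \sim q$;
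\item[(B)] $\omega(x) \subset Z$, the itinerary ends in some $Y_j$, and $q = q(Y_j)$.
\end{itemize}
To see this, the only case to check is $q = q(Y_j)$ with $\omega(x) \not\subset Z$. Then $\omega(x) \subset \pi(Y_j)$ meets a cell $Q$, so $Q$ contains a periodic point of $\pi(Y_j)$. Cutting the past, or the future, of that point at $Q$ gives $q(Q) \sim q(Y_j)$. The backward end is classified in the same way.

At each end of type (A) cut the orbit at a remote visit to the cell, treating the past first. The displacement caused by a cut decays exponentially with the time from the cut. So the first cut does not spoil the visits needed for the second, the closure of the new orbit lies in $U$, and the displacement of $x$ is as small as we wish.

Each limit set of the new orbit is periodic or lies in $Z$. By Lemma \ref{le:regular} its closure is regular. At each end of type (B), replace a remote tail of the itinerary by a path in $Y_j$ that ends in the periodic word of $q(Y_j)$. The result is admissible by Lemma \ref{le:splice}, applied to the union of the orbit closure and $\pi(Y)$. We now have a connection, passing near $x$, between periodic orbits equivalent to $p$ and $q$. Splicing gives (a).

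For (b), cut the past at time zero and treat the forward end as above, then exchange the two ends. For (c), cut the past at time zero. If $n_0$ is large, the $n$th point of the new orbit is still in $Q_j$, and we cut the future there. There are only finitely many cells $Q_i$, so a single $n_0$ ensures this and keeps the resulting orbit in $U$.
\end{proof}

\begin{lemma}
Let $x, y \in K$. Suppose that for each $k$ there is an $\eta_k$-pseudo-orbit $x^k_0,\ldots,x^k_{n_k}$ of $g$ within $\eta_k$ of $K$, where $\eta_k \to 0$, $n_k \to \infty$, $x^k_0 \to x$ and $x^k_{n_k} \to y$ as $k \to \infty$. Then $q^+(x) \to q^-(y)$.
\label{le:chain}
\end{lemma}

\begin{proof}
Call a hub $q$ {\em good} if $q^+(x) \to q$ and {\em bad} otherwise, and label each core $B_i$ according to $q(Q_i)$. Suppose that $q^-(y)$ is bad. After replacing $x$ by a forward iterate, we may assume that either $x$ is in a good core or its forward orbit meets no core. Likewise, either $y$ is in a bad core or its backward orbit meets no core.

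Let $t_k$ be the last time up to $n_k - n_0$ at which the $k$th pseudo-orbit is in a good core, with $t_k = 0$ if there is none. Let $t'_k$ be the first time from $t_k + n_0$ onwards at which it is in a bad core, with $t'_k = n_k$ if there is none. No core is visited during $[t_k + n_0, t'_k - n_0]$.

Pass to a subsequence on which the points at times $t_k$ and $t'_k$ converge to $z$ and $z'$, and $t'_k - t_k$ is constant or tends to infinity. Either $z$ is in a good core, or else $t_k = 0$, $z = x$ and the forward orbit of $z$ meets no core. The corresponding alternative holds for $z'$.

Suppose $t'_k - t_k = n$ is constant, so that $z' = g^n(z)$ and $n \ge n_0$. If one of $z, z'$ lies in no core then so does the other, and $n = n_k$, which is impossible. So $z$ is in a good core and $z'$ is in a bad core, contradicting Lemma \ref{le:reroute}(c).

Suppose instead that $t'_k - t_k \to \infty$. By Lemma \ref{le:cores}, the symbols of the pseudo-orbit from time $t_k + n_0 + n_1$ to time $t'_k - n_0 - n_1$ form a path in the graph of $Y$. It follows that the forward itinerary of $z$ ends in some $Y_i$, and the backward itinerary of $z'$ ends in some $Y_j$. For large $k$ the path shares a long initial part with the former and a long final part with the latter. So the graph has a path from $Y_i$ to $Y_j$, and $q(Y_i) \to q(Y_j)$. But $q(Y_i)$ is good, either by Lemma \ref{le:reroute}(b) or because it equals $q^+(x)$. For the same reason $q(Y_j)$ is bad. This is again a contradiction.
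\end{proof}

\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}

We use three standard facts from Conley theory \cite{Co78b}. Each limit set lies in a single chain class. Each chain class is compact and invariant, and is a limit of periodic pseudo-orbits with errors tending to zero. Lastly, if a compact invariant set $C$ has a neighbourhood $O$ such that every backward orbit in $O$ lies in $C$, then $C = \bigcap_{n \ge 0} g^n(\Omega)$ for trapping regions $\Omega$ arbitrarily close to $C$.

\myStep{1}{Approximate limits of pseudo-orbits.}
Consider bi-infinite pseudo-orbits of $g$ in $N$, with errors tending to zero, whose closures converge to a set $K$. Then $K$ is a compact invariant subset of $I$. We claim that $K$ is a limit of closures of orbits in $I$ connecting periodic orbits, and that it is a limit of periodic orbits if the pseudo-orbits are periodic.

Let $U$ be the open $\ee$-neighbourhood of $K$, with $\ee$ small. Choose a finite $\ee$-dense subset of $K$, and for each of its points choose times at which the pseudo-orbits approach it. Along a subsequence these times have a fixed order, and each difference between them is constant or tends to infinity. Points with a constant difference lie on one orbit of $g$. Take one representative from each such group, and list these in order as $y_1,\ldots,y_l$.

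By Lemma \ref{le:reroute}(a), some connection $q^-(y_i) \to q^+(y_i)$ passes within $\ee$ of all points in the $i$th group. By Lemma \ref{le:chain}, $q^+(y_i) \to q^-(y_{i+1})$. In the periodic case we may go around many times to obtain $q^+(y_l) \to q^-(y_1)$ as well. Splicing gives an orbit of the required kind within Hausdorff distance $2\ee$ of $K$.

\myStep{2}{Equivalence of orbits.}
Suppose there are maps $f_k \to g$, each having an orbit in $N$ that is not within $\ee$ of any orbit of $g$ in $N$. These are pseudo-orbits of $g$, and a subsequence of their closures converges. This contradicts Step 1.

Conversely, by Step 1 and the compactness of the space of closed subsets of $N$, there are finitely many connections between periodic orbits such that every orbit in $I$ is within $\ee/2$ of one of them. For $f$ close to $g$ they all persist and move by less than $\ee/2$. This proves (i).

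\myStep{3}{The chain classes.}
Apply \sect\ref{sec:connect} with $K = I$ and $U = {\rm int}(W)$. If $x$ is chain recurrent for $g$, then $q^+(x) \to q^-(x)$ by Lemma \ref{le:chain}. By Lemma \ref{le:reroute}(a), $x$ is then a limit of points in the chain class of $q^+(x)$. So every class contains a hub, and there are finitely many classes $C_i$. By Step 1 each $C_i$ is a limit of periodic orbits. These eventually lie in $C_i$, so $C_i$ is transitive and has dense periodic points.

A periodic orbit is equivalent to its sources and targets, either by cutting or because it lies in some $\pi(Y_j)$. So by Lemma \ref{le:chain},
\begin{equation}
p \leadsto q \quad \text{implies} \quad p \to q, \qquad \text{for all periodic orbits $p, q \subset I$}.
\label{eq:pq}
\end{equation}

Choose small disjoint compact neighbourhoods $N_i \subset W$ of the $C_i$ with $g(N_i) \cap N_j = \varnothing$ for $i \ne j$. Let $C_i(f)$ be the maximal invariant set of $f$ in $N_i$. An orbit of $g$ in $N_i$ has both limit sets in $C_i$, so $C_i(g) = C_i$. By compactness and the persistence of periodic orbits, $C_i(f) \to C_i$.

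If $f_k \to g$ and $x_k \leadsto y_k$ under $f_k$, then any limit of the pairs $(x_k,y_k)$ satisfies $x \leadsto y$ under $g$. Hence, for $f$ close to $g$, all chain recurrent points lie in the sets $C_i(f)$, and chains lead from $C_i(f)$ to $C_j(f)$ only if $C_i \leadsto C_j$. When $C_i \leadsto C_j$, \eqref{eq:pq} gives a connecting orbit, and it persists.

To finish (ii) we show that $C_i(f)$ lies in a single class. Apply \sect\ref{sec:connect} with $K = C_i$ and $U = {\rm int}(N_i)$. The hubs lie in $C_i$, so they are equivalent by \eqref{eq:pq}, and their continuations lie in one class of $f$. Let $M \subset C_i(f)$ be a minimal set. If $M$ meets a core, cutting gives orbits in $N$ from a hub to $M$ and from $M$ to a hub. Otherwise, by Lemma \ref{le:cores}, $M$ lies in some $\pi_f(Y_j)$, which is transitive and contains a hub. In both cases $M$ is in the class of the hubs. Both limit sets of any point of $C_i(f)$ contain minimal sets, so that point is in this class too.

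\myStep{4}{Identify the attractors.}
Write $C = C_i$ and keep the hubs for $K = C$. By the inclination lemma, the unstable manifolds of their continuations all have the same closure $\Lambda(f)$. We claim that $C$ has a neighbourhood $O$ such that, for all $f$ close to $g$,
\begin{equation}
f^{-n}(x) \in O \text{ for all $n \ge 0$} \quad \text{implies} \quad x \in \Lambda(f).
\label{eq:back}
\end{equation}
Take $O$ small enough for Lemma \ref{le:cores} to apply. If the backward orbit visits the cores only finitely often, it is asymptotic to a backward orbit in some $\pi_f(Y_j)$. The unstable manifolds of the points of this basic set lie in the closure of that of $q(Y_j)_f$, so $x \in \Lambda(f)$.

Otherwise the backward orbit visits some $Q_f$ infinitely often. Let $D$ be any closed disc centred at $x$. By Lemma \ref{le:grow}(a), $D$ meets $f^n(\partial Q_f)$ for arbitrarily large $n$. The images of the unstable sides lie in $\Lambda(f)$, and those of the stable sides shrink to hubs. So $D$ meets $\Lambda(f)$, which proves \eqref{eq:back}. In particular $C(f) \subset \Lambda(f)$.

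If $\Lambda(g) \ne C$, the unstable manifold of a hub leaves $N_i$. This persists, so $C(f)$ is not an attractor for any $f$ close to $g$.

If $\Lambda(g) = C$, then by \eqref{eq:back} there is a trapping region $\Omega \subset N_i$ around $C$. It is also a trapping region for nearby $f$, so it contains $\Lambda(f)$, and
\begin{equation}
C(f) = \bigcap_{n \ge 0} f^n(\Omega) = \Lambda(f).
\label{eq:att}
\end{equation}
The intersection is upper semi-continuous in $f$ and $\Lambda(f)$ is lower semi-continuous, so $C(f)$ is continuous.

The set $\Lambda(g)$ has finitely many components, since the unstable manifold of each periodic point is connected. Take $\Omega$ small and retain only the closures of those components of its interior that meet $C$. Then $\Omega$ has one component around each component of $C$. By \eqref{eq:att}, the part of $C(f)$ in each of these is a nested intersection of continua. So the number of components is constant.

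\myStep{5}{Transitivity and periodic points for the perturbed map.}
Assume \eqref{eq:att} and let $\Gamma$ be any arc in the unstable manifold of a hub of $f$. We first show that $\Gamma$ meets the stable manifold of a hub. If some point of $\Gamma$ visits the cores infinitely often, this follows from Lemmas \ref{le:grow}(c) and \ref{le:cross}. If not, Baire's theorem gives a subarc whose images eventually avoid the interiors of the cores. By Lemma \ref{le:cores} they eventually avoid $\Sigma$, so all points of the subarc have the same itinerary from some time on. By \eqref{eq:dich} the diameters tend to zero, contradicting Lemma \ref{le:grow}(c).

Fix a point $p$ of a hub. Apply the previous paragraph to $g$ and splice. Each unstable branch of each point of each hub then meets $W^s(p)$, along an orbit that avoids $\Sigma$. These finitely many transverse intersections persist for $f$.

Now let $x \in \Gamma$ converge to a hub, and consider the arcs $\Gamma_n$ of Lemma \ref{le:grow}(c). A subsequence converges to a continuum of diameter $r$ that contains a point $z$ of the hub and whose backward images shrink. This continuum is an arc in $W^u(z)$, so it contains the beginning of a branch. Some forward image $\Gamma_*$ of it therefore crosses $W^s_{\rm loc}(p_f)$ transversally, as near to $p_f$ as we wish. By the inclination lemma, $\bigcup_{n \ge 0} f^n(\Gamma)$ is dense in $\Lambda(f)$. Every non-empty open subset of $\Lambda(f)$ contains such an arc $\Gamma$, so $f$ is transitive on $\Lambda(f)$.

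To find periodic points, take $C^1$ coordinates $(a,b) \in [-1,1]^2$ near $p_f$ in which the local unstable and stable manifolds are the $a$-axis and $b$-axis. It suffices to find periodic points near any interval $\Gamma$ of the $a$-axis. We have seen that subarcs of images of $\Gamma$ converge to $\Gamma_*$. Compose them with a retraction of the plane onto the arc $\Gamma_*$, and select a subinterval that maps onto a short piece of $\Gamma_*$ around the crossing, with endpoints going to endpoints. This gives an interval $\Gamma' \subset \Gamma$ and an $n$ such that $f^n(\Gamma')$ lies in $(-1,1)^2$ and joins $a < 0$ to $a > 0$.

Let $l$ be a large multiple of the period of $p$. By hyperbolicity of $p_f$, for each $(a,b) \in \Gamma' \times [-1,1]$ there is an orbit segment of length $l$ from $(a_l,b)$ to $(a,b_l)$, where $a_l$ and $b_l$ are continuous in $(a,b)$ and tend uniformly to zero. The two components of $f^n(a,b_l) - (a_l,b)$ have opposite signs on the respective pairs of opposite edges of $\Gamma' \times [-1,1]$. By the Poincar\'e--Miranda theorem they have a common zero. Then $(a,b_l)$ is periodic, and (iii) is proved.

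\myStep{6}{Time averages.}
On $X_I^{(m_0)}$ let $\chi(\cS)$ be the logarithm of the factor by which $A_{\cS_0}$ stretches $E^u(\cS)$. For a class $C$ and a continuous function $\psi$ on $X_I^{(m_0)}$, define
\[
P_C(\psi) = \max_\nu \Big( h(\nu) + \int (\psi - \chi) \, d\nu \Big),
\]
where $\nu$ ranges over the invariant probability measures on $X_C$. The entropy $h$ is upper semi-continuous, so the maximum is attained, and it is attained by an ergodic measure. The next two lemmas are proved in Appendix \ref{app:erg}.

\begin{lemma}
Every ergodic $\nu$ on $X_C$ satisfies $h(\nu) \le \int \chi \, d\nu$. Equality holds for at most one $\nu$. If it holds, then $C$ is an attractor and the conditional measures of $\pi_* \nu$ on the segments $u(\cS)$ are normalised length, so $\pi_* \nu$ is an SRB measure.
\label{le:srb}
\end{lemma}

\begin{lemma}
Suppose $P_C(\psi) < 0$ and $f$ is sufficiently close to $g$. For Lebesgue almost every $x$ with $\omega(x) \subset C(f)$,
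\[
\limsup_{n \to \infty} \frac{1}{n} \sum_{j=0}^{n-1} \psi(\sigma^j \cS) \le 0,
\]
where $\cS \in X_I^{(m_0)}$ eventually agrees with the itinerary of $x$. In the case $\psi = 0$, the set of $x$ with $\omega(x) \subset C(f)$ has measure zero.
\label{le:vol}
\end{lemma}

If $C$ is not an attractor then $P_C(0) < 0$ by Lemma \ref{le:srb}, so $C(f)$ attracts a set of measure zero. This gives the first statement of (iv). If $C$ is an attractor it attracts an open set, so $P_C(0) = 0$, and this value is attained by a unique measure $\nu$. We set $\nu_i = \pi_* \nu$ and $\chi_i = \int \chi \, d\nu$.

If $\int \psi \, d\nu < 0$, then $P_C(t \psi) < 0$ for small $t > 0$. Otherwise there would be maximising measures for a sequence $t \to 0$, each giving $\psi$ a non-negative integral, and any limit of them would attain $P_C(0)$ and so equal $\nu$. Thus the conclusion of Lemma \ref{le:vol} holds for
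\[
\psi = \pm \Big( \varphi \circ \pi - \int \varphi \, d\nu_i \Big) - \frac{\ee}{2}, \qquad \psi = \pm (\chi - \chi_i) - \frac{\ee}{2}.
\]
By \eqref{eq:dich}, $\limsup_n \| f^n(x) - \pi(\sigma^n \cS) \| = O(\|f-g\|)$, which gives the first estimate in (iv). The second follows from \eqref{eq:growth}. \hfill $\Box$

\section{Applications to robust chaos and power converters}
\label{sec:app}

We first consider the values of $\xi \in \cP$ for which $A_L$ and $A_R$ are both saddles, that is,
\begin{equation}
|\tau_L| > 1 + |\delta_L|, \qquad |\tau_R| > 1 + |\delta_R|.
\label{eq:saddles}
\end{equation}
This includes the classical robust chaos region of Banerjee, Yorke and Grebogi \cite{BaYo98}, as studied in \cite{GlSi21,GhSi22}. It also includes all Lozi maps $x \mapsto (1 - a|x_1| + x_2, b x_1)$ with $a > 1 + |b|$ and $b \ne 0$. Here the BCNF describes the bifurcation on a fixed neighbourhood.

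\begin{corollary}
Let $F$ have the form \eqref{eq:F}, where $\xi \in \cP \setminus \cE$ satisfies \eqref{eq:saddles}. There are discs $N$ and $V$ centred at the origin such that $N$ is a hyperbolic isolating neighbourhood containing all bounded orbits of $g$ and, for all small $\mu > 0$, the orbits of $F$ contained in $V$ are exactly the orbits of $f_\mu$ in $N$ multiplied by $\mu$. Thus Theorem \ref{th:main} compares all orbits of $F$ in $V$ with all bounded orbits of $g$.
\label{co:fixed}
\end{corollary}

\begin{proof}
The matrix $A_J^{\sf T}$ preserves the cone $|v_2| \le |v_1|$ and multiplies $|v_1|$ there by at least $|\tau_J| - |\delta_J| > 1$. Its inverse preserves the cone $|v_1| \le |v_2|$ and multiplies $|v_2|$ there by at least $(|\tau_J| - 1)/|\delta_J| > 1$. Transposition preserves norms, so the full shift is hyperbolic. By \eqref{eq:dich} all bounded orbits of $g$ satisfy $\|x_n\| \le c_0$.

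Choose $V$ and $\mu$ so small that the error in \eqref{eq:F} is at most $(\|y\| + \mu)/(2 c_0)$. For an orbit of $F$ in $V$ with $M = \sup_n \|y_n\|$, \eqref{eq:dich} gives $M \le c_0 \mu + (M + \mu)/2$. So $M \le (2c_0 + 1)\mu$, and we take $N$ to have radius $2 c_0 + 2$.
\end{proof}

Step 4 has a further consequence in this region. For $\xi \notin \cE$, whenever the closure of the unstable manifold of a periodic orbit is bounded and transitive, it is the maximal invariant set of a trapping region. For orientation-preserving maps this maximality was obtained on particular open sets in \cite{Ku22,Ku26}.

Next we return to the setting of \cite{SiGl21}, where $\delta_L, \delta_R > 0$ and $A_R$ has complex eigenvalues. There $g$ has a trapping region $\Omega$ in which forward orbits that avoid $\Sigma$ have itineraries made up, after a bounded transient, of blocks $L^p R^q$ from a finite list. The matrices $A_R^q A_L^p$ of these blocks share an invariant expanding cone. If in addition
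\begin{equation}
\delta_R^q \, \delta_L^p \le 1 \quad \text{for every block in the list},
\label{eq:det}
\end{equation}
and $\xi \notin \cE$, then $\Omega$ is a hyperbolic isolating neighbourhood. Indeed, by (G1) each finite word of $X_I$ is followed by an open set of points of $\Omega$, hence by a forward orbit that avoids $\Sigma$. The cone then gives the first inequality in \eqref{eq:hyp}. The second follows from \eqref{eq:det} and the identity $\|M^{-1}\| = \|M\|/|\det M|$ for $2 \times 2$ matrices.

The DC/DC power converter considered in \cite[\S 6]{SiGl21} has parameters $\lambda_1$, $\lambda_2$, $\theta$ and $\alpha$. With $\zeta = (\frac{\alpha}{2} - 1)/(\theta - 1)$, its border-collision bifurcation has
\begin{align*}
\tau_L &= \re^{\lambda_1} + \re^{\lambda_2}, & \tau_R &= \tau_L - \zeta (\lambda_1 - \theta \lambda_2), \\
\delta_L &= \re^{\lambda_1 + \lambda_2}, & \delta_R &= \delta_L - \zeta \big( \lambda_1 \re^{\lambda_2} - \theta \lambda_2 \re^{\lambda_1} \big).
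\end{align*}
At $(\lambda_1,\lambda_2,\theta,\alpha) = (-0.977,-0.232,4.2,70)$ we have $\delta_L \approx 0.2985$ and $\delta_R \approx 4.6325$. A trapping region and cone with $6 \le p \le 8$ and $2 \le q \le 3$ were found numerically in \cite{SiGl21}, where such objects are also shown to persist under perturbation. We take that computation as given. Since $\delta_R^3 \delta_L^6 \approx 0.07$, condition \eqref{eq:det} holds.

The map from the four converter parameters to $\xi$ is a local diffeomorphism. Indeed $\lambda_1 \ne \lambda_2$ and $\zeta \ne 0$, and $(\tau_R,\delta_R)$ is an affine function of $(\zeta,\zeta\theta)$ with determinant $\lambda_1 \lambda_2 (\re^{\lambda_2} - \re^{\lambda_1}) \ne 0$. So Theorem \ref{th:main} applies to all nearby converters outside a set of dimension at most three. For these, just beyond the bifurcation, the attractors in the trapping region correspond one-to-one to those of the BCNF and vary continuously. After rescaling they converge to those of the BCNF, as do their time averages.

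\section{Discussion}
\label{sec:conc}

We have shown that a typical hyperbolic BCNF determines the orbits of the full map up to a small tolerance, and determines the number and arrangement of its chain classes and attractors exactly. The theorem does not assert a topological conjugacy, and it allows periodic orbits of high period to be created and destroyed on $\Sigma$. It shows that such events alter the large-scale structure only when an orbit of zero entropy meets $\Sigma$ or the algebraic condition (G1) fails. The familiar crises, in which a corner of the unstable manifold of a periodic orbit touches the stable manifold of a periodic orbit, are of the first kind.

The set $\cE$ is defined by infinitely many conditions, and we have not given a way to decide whether it contains a particular parameter point. The proof of (ii) and (iii) uses only finitely many cells, cores and transverse connections. This suggests that these conclusions could be certified at a given point by a finite computation.

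Three restrictions remain. Without uniform hyperbolicity one must handle zero-entropy sets with tangencies or a zero Lyapunov exponent. For non-invertible maps unstable curves can cross one another, so the argument of Lemma \ref{le:cross} breaks down. In higher dimensions the estimate of the exceptional set may well extend, since a scaling like \eqref{eq:scale} is still available, but cells have no obvious substitute.

\appendix

\section{Proofs of the ergodic lemmas}
\label{app:erg}

The first proof uses Ledrappier's entropy argument \cite{Le81} and Hopf's argument. The second is a volume estimate in the manner of Bowen \cite{Bo75}. Segments are defined using $K = C$.

\begin{proof}[Proof of Lemma \ref{le:srb}]
Since $\int \chi \, d\nu > 0$ we may assume $h(\nu) > 0$, so that Lemma \ref{le:cell} applies. Define $u_J(\cS)$ in the same way as $u(\cS)$ but with the extra condition $\cS'_0 = J$. Let $p_J = |u_J|/|u|$, where $|\cdot|$ denotes length. These numbers depend only on the past. Almost surely $u(\cS) \not\subset \Sigma$, so $p_L + p_R \le 1$. Since $g(u_{\cS_0}(\cS)) = u(\sigma \cS)$,
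\[
-\ln p_{\cS_0}(\cS) = \chi(\cS) + \ln |u(\cS)| - \ln |u(\sigma \cS)| .
\]
The coboundary on the right is bounded below, so it is integrable with integral zero. The entropy $h(\nu)$ is the conditional entropy of $\cS_0$ given the past. By Jensen's inequality,
\[
h(\nu) \le \int -\ln p_{\cS_0} \, d\nu = \int \chi \, d\nu,
\]
with equality only if the $p_J$ are the conditional probabilities of $\cS_0$.

Assume equality. By induction, the conditional probability of $\cS_0 \cdots \cS_{n-1}$ is the relative length of $g^{-n}(u(\sigma^n \cS))$ in $u(\cS)$. These intervals have disjoint interiors for distinct words, and they shrink exponentially. So the conditional measure is normalised length, and in particular $u(\cS) \subset C$ almost surely.

By Lemma \ref{le:cell}(b), $u(\cS)$ crosses the stable segment of a periodic point $q$ near $\pi(\cS)$. Hence $q \in C$, and by the inclination lemma its unstable manifold lies in $C$. By \eqref{eq:pq} we have $\Lambda(g) = C$, so $C$ is an attractor by Step 4.

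Now suppose $\nu'$ is another ergodic measure giving equality. Take a $\nu$-typical $\cS \in G_\ell$. Let $D$ be the set of points of $u(\cS) \cap \pi(G_\ell)$ whose forward averages converge to $\pi_* \nu$. It has positive length in every neighbourhood of $\pi(\cS)$.

A $\nu'$-typical unstable segment crosses the stable segment of a periodic point $q' \in C$, and $q' \to q$ by \eqref{eq:pq}. So its images contain segments converging to the unstable segment of $q$. By taking $q$ close to $\pi(\cS)$, we obtain in one of these images a segment $u'$ that crosses the stable segments of all points of $D$ near $\pi(\cS)$, at a distance much smaller than $\ell$. Almost every point of $u'$ has forward averages converging to $\pi_* \nu'$.

The stable segments of two distinct points of $D$ have disjoint interiors. Otherwise, at the first time their itineraries differ, a common interior point would map to $\Sigma$. The images of both segments would then lie in $\Sigma$, contradicting Lemma \ref{le:cell}(a). Disjoint segments that extend a distance $\ell$ on both sides of two points a distance $t$ apart have directions differing by $O(t/\ell)$. So projection along the stable segments from $D$ to $u'$ is bi-Lipschitz near $\pi(\cS)$. A subset of $u'$ of positive length therefore has averages converging to $\pi_* \nu$, and $\pi_* \nu = \pi_* \nu'$. Almost every point has a unique itinerary, so $\nu = \nu'$.
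\end{proof}

\begin{proof}[Proof of Lemma \ref{le:vol}]
Write $\Sigma_n \psi = \sum_{j=0}^{n-1} \psi \circ \sigma^j$. Narrow invariant cones about $E^u$ give the following standard estimate. For any $\epsilon > 0$ there is $c > 0$ such that, if $\cS \in X_I^{(m_0)}$, each $M_j$ is sufficiently close to $A_{\cS_j}$, and $e^u$ is a unit vector in $E^u(\cS)$, then
\begin{equation}
c \, \re^{\Sigma_n \chi(\cS) - \epsilon n} \le \| M_{n-1} \cdots M_0 \, e^u \| \le \| M_{n-1} \cdots M_0 \| \le c^{-1} \re^{\Sigma_n \chi(\cS) + \epsilon n}.
\label{eq:growth}
\end{equation}
Choose $\epsilon$ and $m \ge m_0$ so that the pressure of $\psi - \chi$ on $X_C^{(m)}$ is less than $-2\epsilon$. Let $H$ be the set of points whose forward orbit under $f$ stays in $N$ and follows the future of some $\cS \in X_C^{(m)}$. For $f$ close to $g$, every point with $\omega(x) \subset C(f)$ has an iterate in $H$. Since $f$ is bi-Lipschitz, it is enough to consider points of $H$.

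If $x, y \in H$ both follow $\cS_0 \cdots \cS_{n-1}$, then $f^n(x) - f^n(y) = M_{n-1} \cdots M_0 (x-y)$ with $M_j$ close to $A_{\cS_j}$, and this vector has norm at most $\diam N$. By \eqref{eq:growth}, such points meet each line parallel to $E^u(\cS)$ in a set of length $O(\re^{\epsilon n - \Sigma_n \chi(\cS)})$. By Fubini's theorem their area obeys the same bound.

Sum over the words of length $n$ that begin some $\cS \in X_C^{(m)}$ with $\Sigma_n \psi(\cS) \ge 0$, using one such $\cS$ for each word. The total area is at most a constant times
\[
\re^{\epsilon n} \sum \re^{\Sigma_n (\psi - \chi)(\cS)} = O(\re^{-\epsilon n}).
\]
By the Borel--Cantelli lemma, almost every point of $H$ has $\Sigma_n \psi < 0$ for all large $n$. This gives the first statement. When $\psi = 0$ it shows that $H$ has measure zero.
\end{proof}

\end{document}
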